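\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of well-posedness for Hamiltonian flows with
  $H^{3/4}$ force terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Champagnat and Jabin proved that Newton's equations have a unique measure
preserving flow, in any dimension, when the force is in $H^{3/4}\cap L^\infty$.
We derive this theorem from one application of Plancherel's identity and one
commutator computation, in which the mollifier is shifted in the velocity
variable.
\end{abstract}

\section{Introduction}
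\label{sec:intro}

Given a force field $F:\RR^d\to\RR^d$, we consider Newton's equations
\begin{equation}
  \label{eq:Newton}
  \begin{cases}
    \partial_t X_t=V_t, & X_0=x\in\RR^d,\\
    \partial_t V_t=F(X_t),\quad & V_0=v\in\RR^d.
  \end{cases}
\end{equation}
Write $\xi=(x,v)$, $\Xi_t=(X_t,V_t)$ and $\Phi(\xi)=(v,F(x))$. A
\emph{solution} to \eqref{eq:Newton} is a measurable map
$(t,\xi)\mapsto\Xi_t(\xi)$ which, for a.e.\ $\xi$, is continuous in $t$ and
satisfies
\begin{equation}
  \label{eq:ode}
  \Xi_t(\xi)=\xi+\int_0^t\Phi(\Xi_s(\xi))\,ds\qquad\text{for all }t\in\RR.
\end{equation}
When $F$ is Lipschitz there is exactly one solution, and since
$\operatorname{div}\Phi=0$ it has the following property.

\begin{property}
  \label{prop:flow}
  Each map $\Xi_t$ preserves the Lebesgue measure of $\RR^{2d}$, and
  $\Xi_{t+s}=\Xi_s\circ\Xi_t$ a.e.\ for all $s,t\in\RR$. In particular $\Xi_t$
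  is invertible, with inverse $\Xi_{-t}$.
\end{property}

This is the usual meaning, for rough forces, of being an invertible flow with
Jacobian $1$. Our purpose is to give an elementary proof of the main result of
Champagnat and Jabin \cite{CJ}.

\begin{thm}
  \label{thm:main}
  Let $F\in H^{3/4}\cap L^\infty(\RR^d)$. Then \eqref{eq:Newton} has a solution
  $\Xi$ with Property~\ref{prop:flow}. Any solution which has
  Property~\ref{prop:flow}, or which is a limit of flows of regularized
  equations, is equal to $\Xi$ a.e.

  Moreover, if $F_n$ are Lipschitz, bounded in $L^\infty$ and converge to $F$ in
  $L^1_{loc}$, then their flows satisfy $\Xi^n_t\to\Xi_t$ in $L^2_{loc}$ for
  every $t$.
\end{thm}

No $H^{3/4}$ bound on the $F_n$ is required. The $L^\infty$ bound can also be
dropped, and the convergence then holds locally in measure
(Remark~\ref{rem:unbounded}).

The theory of flows of non Lipschitz fields goes back to DiPerna and Lions
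\cite{DL} for $\Phi\in W^{1,1}$. It was extended to $BV$ by Bouchut \cite{Bo} in
the case of \eqref{eq:Newton}, and by Ambrosio \cite{Am} in general. These works
rest on commutator estimates for the associated transport equation, which here
is the Vlasov equation
\begin{equation}
  \label{eq:Vlasov}
  \partial_t f+v\cdot\nabla_x f+F\cdot\nabla_v f=0.
\end{equation}
For $d=1$, conservation of energy removes the need for any derivative of $F$,
see Bouchut and Desvillettes \cite{BD} and Hauray \cite{Ha}.

The proof of Th.~\ref{thm:main} in \cite{CJ}, the only earlier one that we know
of, follows a different route, opened by Crippa and De Lellis \cite{CD}. It
bounds a logarithmic distance between two trajectories. That functional is cut
into four pieces according to frequency and separation. Two of them are
estimated with maximal functions. The main one is averaged over a family of
curved paths and integrated by parts in time, which produces five more terms,
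and a de la Vall\'ee Poussin argument is needed to reach the exponent $3/4$
itself. Jabin and Masmoudi \cite{JM} later developed this approach for
electromagnetic fields.

We return instead to the commutator method. The first step is to write
\begin{equation}
  \label{eq:decomp}
  F(x)=v\cdot\nabla_x u(x,v)+R(x,v),
\end{equation}
where $u$, $\nabla_v u$ and $R$ have one full derivative in $x$. The second is
to run the argument of DiPerna and Lions, with the gap between two points
$(x,v)$ and $(y,w)$ measured by
\begin{equation}
  \label{eq:gap}
  \big(\,y-x,\ \ w-v-u(y,v)+u(x,v)\,\big).
\end{equation}
In the time derivative of \eqref{eq:gap}, the rough increment $F(y)-F(x)$
cancels. It matters that $u$ is evaluated twice at the \emph{same} velocity:
with $u(y,w)$ in place of $u(y,v)$, this increment would come back multiplied by
$\nabla_v u$.

The multiplier which gives \eqref{eq:decomp} is essentially the one used for the
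integration by parts in \cite{CJ}, and the estimate on it is the one behind
averaging lemmas \cite{GLPS,DL2}. Mollifiers adapted to the vector field appear
in \cite{Bo,Am,Le}, and the doubling of variables in \cite{HLL,HL}. The link
between conservation of the $L^2$ norm and well-posedness is classical
\cite{DL,BC}. The change of unknown in \eqref{eq:gap} is akin to Zvonkin's
transformation \cite{Zv} and to the quasi-derivative used for Sturm--Liouville
operators with singular potentials \cite{SS}. What appears to be new is the
choice \eqref{eq:gap} and its use inside the mollifier. The proof does not rely
on any result from these papers. It is qualitative, and does not give the
explicit estimate on trajectories that \cite{CJ} obtains on the way to
Th.~\ref{thm:main}.

\medskip

Section~\ref{sec:prelim} reduces Th.~\ref{thm:main} to the conservation of the
$L^2$ norm for \eqref{eq:Vlasov}. That conservation law is proved in
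Section~\ref{sec:control}.

\paragraph{Notation}
\begin{itemize}
\item We fix a bounded Borel representative of $F$, and $A>0$ with $|F|\leq A$.
\item $B_r$ is the ball of $\RR^{2d}$ with center $0$ and radius $r$, and $|S|$
  is the Lebesgue measure of a set $S$.
\item For a function $g(x,v)$, $\hat g(k,v)$ is its Fourier transform in $x$.
  The gradients $\nabla_x g$ and $\nabla_v g$ always refer to its first and
  second arguments.
\item The value of the constant $C$ is not the same at each occurrence.
\end{itemize}

\section{Preliminary results}
\label{sec:prelim}

\subsection{Reduction of the problem}
\label{sec:reduc}

Since $|\Phi(\xi)|\leq A+|\xi|$, every solution to \eqref{eq:Newton} satisfies
\begin{equation}
  \label{eq:growth}
  e^{-|t|}(A+|\xi|)\leq A+|\Xi_t(\xi)|\leq e^{|t|}(A+|\xi|).
\end{equation}
Fix an arbitrary $T>0$. For $|t|\leq T$, trajectories starting in $B_r$ thus
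remain in $B_{r'}$, where $r'=e^T(A+r)$, and we only need compactly supported
solutions to \eqref{eq:Vlasov}.

We call \emph{weak solution} to \eqref{eq:Vlasov} a weakly continuous map
$t\in[-T,T]\mapsto f_t\in L^2(\RR^{2d})$ such that $|f_t|\leq C\,\one_B$ for
some constant $C$ and some ball $B$, and
\begin{equation}
  \label{eq:weak}
  \int f_t\,\varphi\,d\xi=\int f_0\,\varphi\,d\xi
  +\int_0^t\!\int f_s\,\Phi\cdot\nabla\varphi\,d\xi\,ds
\end{equation}
for all $|t|\leq T$ and $\varphi\in C^\infty(\RR^{2d})$. Everything follows from
the next statement.

\begin{prop}
  \label{prop:L2}
  If $F\in H^{3/4}\cap L^\infty$, every weak solution to \eqref{eq:Vlasov}
  satisfies $\|f_t\|_{L^2}=\|f_0\|_{L^2}$ for all $|t|\leq T$. By linearity, a
  weak solution is therefore determined by $f_0$.
\end{prop}

\subsection{From Prop.~\ref{prop:L2} to Th.~\ref{thm:main}}
\label{sec:soft}

This step is standard \cite{DL}, and we include it for completeness.

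\paragraph{Uniqueness.}
We show that there is at most one solution such that
\begin{equation}
  \label{eq:compress}
  |\Xi_t^{-1}(S)|\leq|S|\qquad\text{for all $t$ and all Borel sets $S$.}
\end{equation}
This class contains the solutions with Property~\ref{prop:flow}. It also
contains any solution which is a limit, a.e.\ or in $L^1_{loc}(dt\,d\xi)$, of
measure preserving flows, whatever regularization they come from. Indeed Fatou's
lemma then gives $\int\varphi(\Xi_t)\leq\int\varphi$ for continuous
$\varphi\geq0$, first for a.e.\ $t$, and then for all $t$ because trajectories
are continuous.

Let $\Xi$ be a solution satisfying \eqref{eq:compress}, and let $f_0$ be bounded
with compact support. By \eqref{eq:compress} and \eqref{eq:growth}, the image of
$f_0\,d\xi$ by $\Xi_t$ has a density $f_t$ with $|f_t|\leq C\,\one_B$ for
$|t|\leq T$. Since $\int f_t\,\varphi=\int f_0\,\varphi(\Xi_t)$, the chain rule
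along trajectories shows that $f$ is a weak solution. By Prop.~\ref{prop:L2},
$\int f_0\,\Xi_t\,d\xi=\int f_t\,\xi\,d\xi$ does not depend on the choice of
$\Xi$. As $f_0$ is arbitrary, $\Xi_t$ is determined a.e.

\paragraph{Existence and convergence.}
Let $F_n$ be as in Th.~\ref{thm:main}, for instance mollifications of $F$, and
increase $A$ so that $|F_n|\leq A$. Put $\Phi_n=(v,F_n)$. For $f_0$ bounded with
compact support, $f^n_t=f_0\circ\Xi^n_{-t}$ is a weak solution for the force
$F_n$, with $C$ and $B$ independent of $n$. By \eqref{eq:weak}, the functions
$t\mapsto\int f^n_t\varphi$ are equi-Lipschitz for each smooth $\varphi$. By
Ascoli's theorem, every subsequence has a further subsequence along which
$f^n_t$ converges weakly in $L^2$ for all $|t|\leq T$. Since $\Phi_n\to\Phi$ in
$L^1(B)$, the limit $f$ is a weak solution for $F$ with initial value $f_0$.

By Prop.~\ref{prop:L2} this limit is unique, so the whole sequence converges,
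and $\|f_t\|_{L^2}=\|f_0\|_{L^2}=\|f^n_t\|_{L^2}$. Hence $f^n_t\to f_t$
\emph{strongly} in $L^2$. If $f_0(\xi)=\xi_i\,\one_{B_{r'}}(\xi)$, then
$f^n_{-t}$ coincides on $B_r$ with the $i$-th component of $\Xi^n_t$. Therefore
$\Xi^n_t$ converges in $L^2_{loc}$ for every $t\in\RR$.

Along a subsequence, for a.e.\ $\xi$, the curves $t\mapsto\Xi^n_t(\xi)$ converge
at all rational times. They are locally equi-Lipschitz, so they converge locally
uniformly to a continuous curve $t\mapsto\Xi_t(\xi)$. For $\varphi\in C_c$, the
identity $\int\varphi(\Xi^n_t)=\int\varphi$ passes to the limit thanks to
\eqref{eq:growth}, so $\Xi_t$ preserves the measure. It follows that
\begin{equation}
  \label{eq:compose}
  g_n\to g\ \text{in }L^1_{loc}\quad\Longrightarrow\quad
  g_n\circ\Xi^n_t\to g\circ\Xi_t\ \text{in }L^1_{loc}.
\end{equation}
Indeed $\varphi\circ\Xi^n_t\to\varphi\circ\Xi_t$ in $L^1(B_r)$ for
$\varphi\in C_c$, so that
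\[
  \limsup_n\|g_n\circ\Xi^n_t-g\circ\Xi_t\|_{L^1(B_r)}
  \leq2\,\|g-\varphi\|_{L^1(B_{r'})},
\]
which is arbitrarily small. With $g_n=\Phi_n$, \eqref{eq:compose} lets us pass
to the limit in \eqref{eq:ode}, so $\Xi$ is a solution. With $g_n=\Xi^n_s$, it
gives $\Xi_{t+s}=\Xi_s\circ\Xi_t$. This proves Th.~\ref{thm:main}.

\begin{rem}
  \label{rem:unbounded}
  Suppose only that the $F_n$ are Lipschitz and converge to $F$ in $L^1_{loc}$.
  Let $B$ be the centered ball of radius $e^T(A+r+1)$, and let $G_n$ be the set
  of $\xi\in B_r$ such that
  $\int_{-T}^T(\one_B|\Phi_n-\Phi|)(\Xi^n_t(\xi))\,dt\leq1$. Then
  $|B_r\setminus G_n|\leq2T\|\Phi_n-\Phi\|_{L^1(B)}\to0$, and by Gronwall's
  lemma $\Xi^n_t(G_n)\subset B$ for $|t|\leq T$. For bounded $f_0$ supported in
  $B_r$, the weak compactness argument above applies to
  $(f_0\one_{G_n})\circ\Xi^n_{-t}$. It shows that
  $\varphi(\Xi^n_t)\rightharpoonup\varphi(\Xi_t)$ in $L^2(B_r)$ for every
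  bounded continuous $\varphi$. The same holds for $\varphi^2$, so the
  convergence is strong, and $\Xi^n_t\to\Xi_t$ locally in measure.
\end{rem}

\section{Control of the $L^2$ norm: Proof of Prop.~\ref{prop:L2}}
\label{sec:control}

\subsection{Decomposition of $F$}

The assumption $F\in H^{3/4}$ is used only here.

\begin{lem}
  \label{lem:decomp}
  If $F\in H^{3/4}$, there exist $u,R:\RR^{2d}\to\RR^d$ satisfying
  \eqref{eq:decomp} such that $u$, $\nabla_v u$ and $R$ belong to
  $L^2_{loc}\big(\RR^d_v;H^1(\RR^d_x)\big)$.
\end{lem}

\begin{proof}
  Put $\lambda=(1+|k|)^{1/2}$ and define
  \[
    \hat u(k,v)=\frac{\hat F(k)}{\lambda+ik\cdot v},\qquad
    \hat R(k,v)=\lambda\,\hat u(k,v).
  \]
  Then $u$ and $R$ are real and satisfy \eqref{eq:decomp}. Let
  $m=\lambda/|\lambda+ik\cdot v|\leq1$. Since $\lambda\geq1$ and
  $|\nabla_v\hat u|=|k|\lambda^{-2}m^2|\hat F|$, each of $|\hat u|$,
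  $|\nabla_v\hat u|$ and $|\hat R|$ is at most $m|\hat F|$. Integrating first in
  the component of $v$ along $k$,
  \[
    \int_{|v|\leq r}|k|^2m^2\,dv
    \leq(2r)^{d-1}\int_\RR
    \frac{|k|^2\lambda^2\,d\sigma}{\lambda^2+|k|^2\sigma^2}
    =(2r)^{d-1}\pi\,|k|\,\lambda.
  \]
  Therefore
  \[
    \int_{|v|\leq r}\int_{\RR^d}(1+|k|^2)\,m^2\,|\hat F|^2\,dk\,dv
    \leq C\int_{\RR^d}(1+|k|)^{3/2}\,|\hat F|^2\,dk<\infty,
  \]
  and Plancherel's identity concludes the proof.
\end{proof}

\subsection{Definition of the kernel}

Let $f$ be a weak solution, supported in the ball $B$. Introduce a second point
$\eta=(y,w)$ and the operator
\[
  L=v\cdot\nabla_x+F(x)\cdot\nabla_v+w\cdot\nabla_y+F(y)\cdot\nabla_w.
\]
For every $K\in W^{1,1}_{loc}(\RR^{4d})$ we have
\begin{equation}
  \label{eq:double}
  \left[\iint f_s(\xi)f_s(\eta)\,K\,d\xi\,d\eta\right]_{s=0}^{s=t}
  =\int_0^t\!\iint f_s(\xi)f_s(\eta)\,LK\,d\xi\,d\eta\,ds.
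\end{equation}
For smooth $K=\varphi(\xi)\psi(\eta)$, and hence for polynomials, this is
\eqref{eq:weak} and the product rule in time. The general case follows because
polynomials are dense in $W^{1,1}(B\times B)$, while $f$ and the coefficients of
$L$ are bounded there.

Fix $\rho\in C^\infty_c(B_1)$ with $\int\rho=1$. For $0<\eps\leq1$ we choose
$K=\eps^{-2d}\rho(z)$, where $z=(h,p)$ is given by
\begin{equation}
  \label{eq:z}
  h=\frac{y-x}{\eps},\qquad p=\frac{w-v-u(y,v)+u(x,v)}{\eps}.
\end{equation}
By Lemma~\ref{lem:decomp}, $u\in H^1_{loc}(\RR^{2d})$. Hence
$K\in H^1_{loc}(\RR^{4d})$ and $LK=\eps^{-2d}\,Lz\cdot\nabla\rho(z)$. We have
$\eps\,Lh=w-v$ and
\begin{align}
  \eps\,Lp&=F(y)-F(x)-w\cdot\nabla_xu(y,v)+v\cdot\nabla_xu(x,v)\notag\\
  &\qquad-F(x)\cdot\big(\nabla_vu(y,v)-\nabla_vu(x,v)\big)\notag\\
  &=R(y,v)-R(x,v)-(w-v)\cdot\nabla_xu(y,v)\notag\\
  &\qquad-F(x)\cdot\big(\nabla_vu(y,v)-\nabla_vu(x,v)\big),\label{eq:Lp}
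\end{align}
where we used \eqref{eq:decomp} at $(y,v)$ and at $(x,v)$. The increment of $F$
has disappeared.

\subsection{Change of variable $\eta\mapsto z$}

For a function $g(x,v)$ write
\[
  D_\eps g=\frac{g(x+\eps h,v)-g(x,v)}{\eps}.
\]
For fixed $\xi$, the relations \eqref{eq:z} are inverted by
\[
  y=x+\eps h,\qquad w=v+\eps q_\eps,\qquad\text{where }q_\eps=p+D_\eps u.
\]
Since $D_\eps u$ does not depend on $p$, integrating first in $w$ and then in
$y$ gives $d\eta=\eps^{2d}dz$. This requires no regularity of $u$. On the set
$E=B\times B_1$, with variables $(\xi,z)$, Eq.~\eqref{eq:double} becomes
\begin{equation}
  \label{eq:main}
  \left[\int_Ef_s\,f^\eps_s\,\rho\,d\xi\,dz\right]_{s=0}^{s=t}
  =\int_0^t\!\int_Ef_s\,f^\eps_s\;a_\eps\cdot\nabla\rho\,d\xi\,dz\,ds.
\end{equation}
Here $f_s=f_s(\xi)$, $f^\eps_s=f_s(x+\eps h,v+\eps q_\eps)$, and $a_\eps$ is
$Lz$ in the new variables. By \eqref{eq:Lp},
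\[
  a_\eps=\Big(q_\eps,\ \ D_\eps R-F(x)\cdot D_\eps\nabla_vu
  -q_\eps\cdot\nabla_xu(x+\eps h,v)\Big).
\]

\subsection{Conclusion}

It remains to let $\eps\to0$ in \eqref{eq:main}. Both limits below come from the
continuity of translations in Lebesgue spaces.

\paragraph{Limit of $a_\eps$.}
If $g$ is one of $u$, $\nabla_vu$, $R$, then by Lemma~\ref{lem:decomp}
\[
  D_\eps g=\int_0^1h\cdot\nabla_xg(x+\theta\eps h,v)\,d\theta
  \longrightarrow h\cdot\nabla_xg(x,v)\quad\text{in }L^2(E).
\]
Likewise $\nabla_xu(x+\eps h,v)\to\nabla_xu(x,v)$ in $L^2(E)$. Since $F$ is
bounded, and a product of two sequences converging in $L^2$ converges in $L^1$,
\begin{equation}
  \label{eq:a}
  a_\eps\longrightarrow a=\big(p+Mh,\ \ Nh-M(p+Mh)\big)\quad\text{in }L^1(E).
\end{equation}
The matrices $M$ and $N$ depend only on $\xi$:
\[
  M_{ij}=\partial_{x_j}u_i,\qquad
  N_{ij}=\partial_{x_j}R_i-\sum_lF_l\,\partial_{x_j}\partial_{v_l}u_i.
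\]
So $a$ is linear in $z$, and
$\operatorname{div}_za=\operatorname{tr}M-\operatorname{tr}M=0$.

\paragraph{Limit of $f^\eps_s$.}
Fix $s$ and $\ell>0$. Where $|q_\eps|\leq\ell$, we take $q=q_\eps$ as variable
instead of $p$, which is a translation. On the rest of $E$ we use Chebyshev's
inequality and the boundedness of $q_\eps$ in $L^2(E)$. This gives
\[
  \int_E|f^\eps_s-f_s|\,d\xi\,dz\leq
  \iint_{|h|\leq1,\ |q|\leq\ell}
  \big\|f_s\big(\cdot+\eps(h,q)\big)-f_s\big\|_{L^1}\,dh\,dq+\frac{C}{\ell^2}.
\]
Letting $\eps\to0$ and then $\ell\to\infty$, we find that $f^\eps_s\to f_s$ in
$L^1(E)$.

\medskip

The functions $f^\eps_s$ are bounded uniformly in $\eps$ and $s$. By
\eqref{eq:a} and dominated convergence, the limit of \eqref{eq:main} is
therefore
\[
  \|f_t\|_{L^2}^2-\|f_0\|_{L^2}^2
  =\int_0^t\!\int_Bf_s(\xi)^2
  \left(\int a(\xi,z)\cdot\nabla\rho(z)\,dz\right)d\xi\,ds.
\]
The inner integral vanishes because $\operatorname{div}_za=0$. This proves
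Prop.~\ref{prop:L2}.\hfill$\Box$

\begin{rem}
  As noted in \cite{CJ}, neither Th.~\ref{thm:main} nor the $BV$ result of
  \cite{Bo} contains the other. Combined with Bouchut's anisotropic scaling, the
  proof above covers every bounded $F=F_1+F_2$ with $F_1\in H^{3/4}$ and
  $F_2\in BV_{loc}$. Take $u$ and $R$ associated with $F_1$. The second
  component of $a_\eps$ then has the extra term $D_\eps F_2$, and
  $\int_B|D_\eps F_2|\,d\xi\leq C|h|$ for $|h|\leq1$. Hence
  \[
    \big|\,\|f_t\|_{L^2}^2-\|f_0\|_{L^2}^2\big|
    \leq C\int|h|\,|\nabla_p\rho|\,dz,
  \]
  with $C$ independent of $\rho$. Replacing $\rho$ by
  $\kappa^{-d}\rho(h/\kappa,p)$ multiplies the right-hand side by $\kappa$, and
  we let $\kappa\to0$. Section~\ref{sec:soft} applies unchanged.
\end{rem}

\end{document}
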